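\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\modfp}{mod}
\DeclareMathOperator{\cone}{C}
\DeclareMathOperator{\coker}{coker}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\F}{\mathbf F}
\newcommand{\kk}{\mathbf k}
\newcommand{\T}{\mathscr T}
\newcommand{\cS}{\mathscr S}
\newcommand{\cP}{\mathscr P}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cW}{\mathscr W}
\newcommand{\cH}{\mathscr H}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
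\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Existence of t-structures on unbounded twisted complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genovese constructed a projective t-structure on unbounded twisted complexes of derived projectives, assuming that certain homotopy limits exist. We determine exactly when this t-structure exists. Over a field, it does if and only if the dg-category has a model whose underlying graded category satisfies a simple coherence condition. For formal dg-categories the condition can be tested on cohomology, and for noetherian dg-algebras it means boundedness, so Genovese's assumption can be weakened but not omitted. In general, cohomology alone does not decide the question. Dual results hold for the injective t-structure.
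\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\cP$ be the category of projective objects of an abelian category $\mathfrak A$ with enough projectives. The complexes which vanish in positive degrees form, up to isomorphism, the left aisle of a t-structure on the unbounded homotopy category $\mathsf K(\cP)$, with heart $\mathfrak A$. To truncate a complex $X$, one takes a projective resolution of the kernel of $X^0\to X^1$. No infinite limit is needed (compare \cite[Proposition 3.2]{HKRW} for additive categories with kernels).

In the derived setting, $\cP$ is replaced by a \emph{dg-category of derived projectives} $\A$, and complexes by \emph{twisted complexes}. Genovese, Lowen and Van den Bergh \cite{GLV} proved that the dg-category $\Tw^-(\A)$ of bounded above twisted complexes has a t-structure with heart $\modfp(H^0(\A))$. Its left aisle $\Tw(\A)^w_{\le0}$ consists, up to isomorphism, of the twisted complexes in nonpositive degrees. The unbounded case is harder, because every term $X^n$ with $n\ge0$ now contributes to the zeroth cohomology of $X$, through $H^{-n}(\A)$. Genovese \cite[Theorem 3.5]{Gen} extended the t-structure to the \emph{projective t-structure} on the dg-category $\Tw(\A)$ of all twisted complexes, under the hypothesis
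\begin{equation}\tag{HL}\label{HL}
\tau_{\le0}\Tw(\A)^w_{\le0}\ \text{has all sequential homotopy limits.}
\end{equation}
This hypothesis forces the heart to have countable products (Remark \ref{rem:HL}). It therefore excludes, for instance, the finitely generated derived projectives over any nonzero noetherian dg-algebra.

The problem is a case of the search for a t-structure \emph{adjacent} to a given co-t-structure, in the sense of Bondarko \cite{Bon10}. In \cite{Bon24} he gives criteria in terms of virtual truncations of functors, and applies them to categories satisfying Brown representability or a finite analogue of it. Iyama and Yang \cite[\S4]{IY} observe that a silting subcategory with an adjacent t-structure is contravariantly finite. Nikolaus and P\"utzst\"uck \cite{NP} attach to any additive $\infty$-category a complete weight category, which plays the role of $\Tw(\A)$. They note that it need not have an adjacent t-structure, and work with weak t-structures instead. For $\Tw(\A)$ itself, Genovese's theorem is the best existence result that we know of.

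Our aim is to replace \eqref{HL} by conditions which are both necessary and sufficient, and to find out how far they can be read off the cohomology of $\A$.

\subsection*{Structure of the paper}
In \S\ref{sec:prelim} we fix terminology and introduce the condition which governs the problem. A nonpositively graded additive category $\mathbf G$ is \emph{diagonally coherent} if $\mathbf G^0$ has weak kernels and the $\mathbf G^0$-module
\[
\prod_{n\ge1}\mathbf G^{-n}(-,G_n)
\]
is finitely presented for every sequence of objects $(G_n)$.

In \S\ref{sec:tw} we attach to a twisted complex $X$ its cohomology modules $\cH^i(X)$ over $H^0(\A)$. We then construct truncations by attaching cells, without homotopy limits. We also prove that, over a semi-free dg-category, twisted complexes in nonnegative degrees have strict kernels (Proposition \ref{prop:kernels}).

The main result is proved in \S\ref{sec:t}.

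\begin{theorem*}[see Theorem \ref{thm:main}]
Let $\A$ be a dg-category over a commutative ring $\kk$, with cohomology in nonpositive degrees and with $H^0(\A)$ additive. The following are equivalent:
\begin{enumerate}
\item $\Tw(\A)^w_{\le0}$ is the left aisle of a t-structure on $\Tw(\A)$.
\item $\A$ is homotopically locally coherent, and some t-structure on $\Tw(\A)$ makes the inclusion of $\Tw^-(\A)$ t-exact.
\item $\cH^0(X)$ is finitely generated for every twisted complex $X$ in nonnegative degrees.
\end{enumerate}
These conditions follow from the next one, and are equivalent to it if $\kk$ is a field:
\begin{enumerate}
\item[(4)] $\A$ is quasi-equivalent to a dg-category whose underlying graded category is nonpositively graded, additive and diagonally coherent.
\end{enumerate}
The t-structure in \textup{(2)} is necessarily the one in \textup{(1)}, and its heart is $\modfp(H^0(\A))$. Dual statements hold for the injective t-structure.
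\end{theorem*}

When these conditions fail for a dg-category of derived projectives, there is still a largest triangulated subcategory to which the t-structure of $\Tw^-(\A)$ extends (Proposition \ref{prop:maximal}). The role of the graded category $H^*(\A)$ is examined in \S\ref{subsec:cohom} and Appendix \ref{app}:
\begin{itemize}
\item Diagonal coherence of $H^*(\A)$ is necessary, and it is sufficient if $\A$ is formal (Corollary \ref{cor:formal}).
\item If the endomorphism rings in $H^0(\A)$ are right noetherian, the t-structure exists if and only if $\A$ is homotopically locally coherent and $H^{-n}(\A)=0$ for $n\gg0$ (Corollary \ref{cor:small}). In particular, \cite[Theorem 3.5]{Gen} becomes false if \eqref{HL} is simply dropped.
\item No condition on $H^*(\A)$ is necessary and sufficient in general (Theorem \ref{thm:counter}). So the model in (4) cannot always be taken to be $H^*(\A)$.
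\end{itemize}
We do not know whether (4) is necessary when $\kk$ is not a field.

\section{Preliminaries on dg-categories}\label{sec:prelim}

\subsection{Basics}
We work over a commutative ring $\kk$, and categories are small with respect to a suitable universe. Modules are right modules unless stated otherwise.

We call a dg-category $\A$ \emph{additive connective} if $H^n(\A)=0$ for $n>0$ and $H^0(\A)$ is additive. We call it \emph{strict} if $\A^n=0$ for $n>0$ and $\A$ has strict finite direct sums, including a zero object. In a strict dg-category all degree $0$ morphisms are closed. We write $\A^\oplus$ for the closure of $\A$ under strict finite direct sums. If $\A$ is additive connective, then
\[
\A\longleftarrow\tau_{\le0}\A\longrightarrow(\tau_{\le0}\A)^\oplus
\]
are quasi-equivalences, and the last dg-category is strict \cite[Lemma 2.21]{Gen}.

\subsection{Coherence conditions}
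A module over an additive category $\cP$ is \emph{finitely generated} if it is a quotient of a representable module. It is \emph{finitely presented} if it is the cokernel of a map of representables. The finitely presented modules form a category $\modfp(\cP)$, closed under cokernels, extensions and direct summands. It is closed under kernels if and only if $\cP$ has weak kernels \cite{Fre}. Products of modules are computed objectwise, so they are exact.

\begin{definition}[{\cite{GLV}, \cite[Definition 3.2]{Gen}}]
An additive connective dg-category $\A$ is \emph{homotopically locally coherent} (\emph{hlc}) if $H^0(\A)$ has weak kernels and all the modules $H^{-n}\A(-,A)$ are finitely presented. It is a \emph{dg-category of derived projectives} if, in addition, $H^0(\A)$ is idempotent complete.
\end{definition}

\begin{definition}
Let $\mathbf G$ be a nonpositively graded category with finite direct sums. It is \emph{diagonally coherent} if $\mathbf G^0$ has weak kernels and $\prod_{n\ge1}\mathbf G^{-n}(-,G_n)$ lies in $\modfp(\mathbf G^0)$ for every sequence of objects $(G_n)_{n\ge1}$.
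\end{definition}

If $H^*(\A)$ is diagonally coherent, then $\A$ is hlc: take all but one of the $G_n$ to be zero.

\subsection{Semi-free dg-categories}\label{subsec:semifree}
Here $\kk$ is a field. We call a dg-category $\F$ \emph{semi-free} if its underlying graded category is the linear path category of a quiver with arrows in nonpositive degrees.

Every strict $\A$ receives a quasi-equivalence from a semi-free $\F$, by the usual construction (cf.\ \cite{Dri}). One starts with the objects of $\A$ and one arrow for each degree $0$ morphism. For $n=0,1,\dots$ one then adjoins arrows of degree $-n-1$ which kill the kernel of the functor on $H^{-n}$ and make it surjective on $H^{-n-1}$.

A graded $\F$-module is \emph{free} if it is a direct sum of shifts of representables. The next fact is classical \cite{Coh,Gre}. We recall the argument because our quivers are graded and infinite.

\begin{lemma}\label{lem:free}
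Graded submodules of free graded $\F$-modules are free. A descending chain of direct summands of a finitely generated free graded module is eventually constant.
\end{lemma}

\begin{proof}
A free module has a $\kk$-basis of monomials $ba_1\cdots a_r$, where $b$ is a generator and the $a_i$ are composable arrows. Well-order the generators and the arrows, and order monomials first by length and then lexicographically. This is a well-ordering compatible with right multiplication by arrows.

Let $M$ be a graded submodule and $S$ the set of leading monomials of its nonzero homogeneous elements. For each $s\in S$ with no proper prefix in $S$, choose a homogeneous $m_s\in M$ with leading monomial $s$. The leading monomials of the products of the $m_s$ with composable paths run through $S$ exactly once. These products thus form a $\kk$-basis of $M$, and $M$ is free on the $m_s$.

The rank of a free module is the total dimension of its quotient by the action of the arrows. It is additive and vanishes only for the zero module, which gives the second claim.
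\end{proof}

\section{Twisted complexes}\label{sec:tw}

\subsection{Basics}\label{subsec:twbasics}
Let $\A$ be strict. We use the conventions of \cite[\S2]{Gen}. A \emph{sequence} is a family $X=(X^i)_{i\in\mathbb Z}$ of objects of $\A$. A degree $p$ morphism $f\colon X\to Y$ is an arbitrary family $f_i^j\in\A^{i-j+p}(X^i,Y^j)$. Morphisms compose as matrices, and the sums involved are finite because $\A$ is nonpositive. The formula $(\partial f)_i^j=(-1)^jd(f_i^j)$ defines a derivation with $\partial^2=0$.

A \emph{twisted complex} is a sequence $X$ with a degree $1$ endomorphism $x$, its \emph{twisting}, such that $\partial x+x^2=0$. Twisted complexes form the dg-category $\Tw(\A)$, with differential
\[
df=\partial f+yf-(-1)^pfx .
\]
We identify $\A$ with the twisted complexes concentrated in degree $0$. The brutal truncations $\sigma_{\le n}$ and $\sigma_{\ge n}$ delete the terms outside the indicated range. They are functorial for degree $0$ morphisms, since these are triangular matrices.

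Put $\T=H^0(\Tw(\A))$. We denote by $\T^w_{\le n}$ the class of objects isomorphic in $\T$ to a twisted complex concentrated in degrees $\le n$, and by $\Tw(\A)^w_{\le n}$ the corresponding full dg-subcategory. The notation $\Tw(\A)^w_{\ge n}$ is analogous. We set $\T^-=\bigcup_n\T^w_{\le n}$, with corresponding dg-category $\Tw^-(\A)$. We need the following facts from \cite{Gen}.

\begin{enumerate}
\item[(T1)] $\Tw(\A)$ is strongly pretriangulated. The cone of a closed degree $0$ morphism $f\colon Y\to X$ has terms $Y^{i+1}\oplus X^i$ and twisting $\left(\begin{smallmatrix}y[1]&0\\ f&x\end{smallmatrix}\right)$. There are distinguished triangles $\sigma_{\ge n}X\to X\to\sigma_{\le n-1}X$ \cite[Lemma 2.12, Propositions 2.13 and 2.20]{Gen}.
\item[(T2)] There are exact sequences of complexes, natural in $Z$ \cite[Proposition 2.9]{Gen}:
\begin{gather*}
0\to\Hom(X,Z)\to\prod_{n\ge0}\Hom(\sigma_{\ge-n}X,Z)\to\prod_{n\ge0}\Hom(\sigma_{\ge-n}X,Z)\to0,\\
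0\to\Hom(Z,X)\to\prod_{n\ge0}\Hom(Z,\sigma_{\le n}X)\to\prod_{n\ge0}\Hom(Z,\sigma_{\le n}X)\to0.
\end{gather*}
Here $\Hom$ is the complex of morphisms in $\Tw(\A)$.
\item[(T3)] For general $\A$, one defines $\Tw(\A)$ by first passing to $\tau_{\le0}\A$ and adjoining a zero object. The functor $\Tw$ preserves quasi-equivalences \cite[Proposition 2.18]{Gen}. The proof lifts twisted complexes term by term, so the subcategories $\Tw(-)^w_{\le n}$ and $\Tw(-)^w_{\ge n}$ correspond.
\end{enumerate}
By (T3), we may and do assume in all proofs that $\A$ is strict.

\subsection{Cohomology modules}
For $X\in\Tw(\A)$ and $A\in\A$ we have
\begin{equation}\label{eq:hom}
\Hom(A,X)^p=\prod_{j\ge p}\A^{p-j}(A,X^j).
\end{equation}

\begin{definition}
The \emph{$i$-th cohomology module} of $X$ is the $H^0(\A)$-module
\[
\cH^i(X)\colon A\longmapsto H^i\Hom(A,X)=\T(A[-i],X).
\]
\end{definition}

Distinguished triangles give long exact sequences of cohomology modules, and $\cH^i(A[-n])=H^{i-n}\A(-,A)$. By \eqref{eq:hom},
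\begin{equation}\label{eq:local}
\cH^i(X)=\cH^i(\sigma_{\ge i-1}X).
\end{equation}
If $X$ is concentrated in degrees $\le n$, the same formula gives $\cH^i(X)=0$ for $i>n$, and
\begin{equation}\label{eq:top}
\cH^n(X)=\coker\bigl(H^0\A(-,X^{n-1})\to H^0\A(-,X^n)\bigr).
\end{equation}

\begin{lemma}\label{lem:orth}
If $Y\in\T^w_{\le0}$ and $\cH^i(Z)=0$ for all $i\le0$, then $\T(Y,Z)=0$.
\end{lemma}

\begin{proof}
We may take $Y$ concentrated in degrees $\le0$. Then $\sigma_{\ge-n}Y$ is an iterated extension of the $Y^{-m}[m]$ with $0\le m\le n$. Hence $\Hom(\sigma_{\ge-n}Y,Z)$ has no cohomology in degrees $\le0$. The first sequence in (T2) gives $H^0\Hom(Y,Z)=0$.
\end{proof}

\subsection{Attaching cells}
The next lemma adapts the standard procedure for killing cohomology by attaching cells. Each step changes a single term of a twisted complex, so no limit has to exist in $\A$.

\begin{lemma}\label{lem:cells}
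Let $\cS\subseteq\T$ be a strictly full triangulated subcategory containing $\A$. Assume that $\cH^0(X)$ is finitely generated for all $X\in\cS$. Then:
\begin{enumerate}
\item $\A$ is hlc, and $\cH^i(X)$ is finitely presented for all $X\in\cS$ and $i\in\mathbb Z$.
\item Every $X\in\cS$ fits in a distinguished triangle $Y\to X\to Z$ of $\T$, with $Y\in\T^w_{\le0}$ and $\cH^i(Z)=0$ for $i\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a\colon A\to X$ be a morphism with $A\in\A$ and $X\in\cS$. The kernel of $\cH^0(a)$ is a quotient of $\cH^0(\cone(a)[-1])$, so it is finitely generated. Taking $X\in\A$ shows that $H^0(\A)$ has weak kernels. Choosing $a$ with $\cH^0(a)$ surjective shows that $\cH^0(X)$ is finitely presented. This applies to all shifts of objects of $\cS$, and in particular to shifts of objects of $\A$.

(2) We construct twisted complexes $Y_n$, concentrated in the degrees $-n<i\le0$, and closed degree $0$ morphisms $f_n\colon Y_n\to X$ such that
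\[
\sigma_{\ge-n+1}Y_{n+1}=Y_n,\qquad f_{n+1}|_{Y_n}=f_n,\qquad \cH^i(\cone(f_n))=0\ \text{ for }-n<i\le0 .
\]
Start with $Y_0=0$. Given $f_n$, its cone lies in $\cS$. So there are $A\in\A$ and a closed degree $0$ morphism $g\colon A[n]\to\cone(f_n)$ which is surjective on $\cH^{-n}$.

The twisted complex $\cone(g)$ is $\cone(f_n)$ with an extra summand $A$ in degree $-n-1$. Its twisting is block triangular for the decomposition $(A[n+1]\oplus Y_n[1])\oplus X$. Comparing with (T1), we can write $\cone(g)=\cone(f_{n+1})$, where $Y_{n+1}$ extends $Y_n$ by the term $A$ in degree $-n$ and $f_{n+1}$ extends $f_n$. Since $\cH^i(A[n])=0$ for $i>-n$, the long exact sequence gives $\cH^i(\cone(g))=0$ for $-n\le i\le0$. This completes the induction.

Each component of the equations $\partial y+y^2=0$ and $df=0$ involves finitely many terms. Thus the $Y_n$ and $f_n$ glue to a twisted complex $Y$ in degrees $\le0$ and a closed morphism $f\colon Y\to X$. The cone $Z=\cone(f)$ agrees with $\cone(f_n)$ in degrees $\ge-n$. By \eqref{eq:local}, $\cH^i(Z)=0$ for all $i\le0$.
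\end{proof}

\subsection{Kernels of morphisms of twisted complexes}

\begin{proposition}\label{prop:kernels}
Let $\F$ be a semi-free dg-category over a field. The category of twisted complexes on $\F^\oplus$ concentrated in nonnegative degrees, with closed degree $0$ morphisms, has kernels.
\end{proposition}

\begin{proof}
Let $f\colon X\to Y$ be a morphism in this category. In the first two steps we ignore differentials and twistings. The assignment $T\mapsto\Hom(-,T)|_\F$ identifies bounded sequences and their degree $0$ morphisms with finitely generated free graded $\F$-modules and their homomorphisms.

\emph{Step 1: the kernels of the truncations stabilize.} By Lemma \ref{lem:free}, the image and the kernel of $\sigma_{\le n}f$ are free. Hence the kernel is a split monomorphism of bounded sequences
\[
\iota_n\colon K_n\to\sigma_{\le n}X .
\]
The morphism $\sigma_{\le n}\iota_{n+1}$ is annihilated by $\sigma_{\le n}f$, so it factors through $\iota_n$. Fix $m$. The morphisms $\sigma_{\le m}\iota_n$ with $n\ge m$ are split monomorphisms, and their images form a descending chain of direct summands of $\sigma_{\le m}X$. By Lemma \ref{lem:free}, this chain has an eventual value $L_m$.

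\emph{Step 2: the graded kernel.} We choose monomorphisms $\lambda_m$ with image $L_m$, defined on sequences concentrated in degrees $0,\dots,m$, such that $\sigma_{\le m}\lambda_{m+1}=\lambda_m$. Start with $\lambda_{-1}=0$. Given $\lambda_m$, take $n$ so large that $\sigma_{\le m}\iota_n$ and $\sigma_{\le m+1}\iota_n$ have images $L_m$ and $L_{m+1}$. Then $\lambda_m=(\sigma_{\le m}\iota_n)v$ for an isomorphism $v$, and we put
\[
\lambda_{m+1}=(\sigma_{\le m+1}\iota_n)\circ(v\oplus1_{K_n^{m+1}}).
\]
The $\lambda_m$ glue to a degree $0$ morphism $\iota\colon K\to X$, where $K$ is a sequence in nonnegative degrees. We have $f\iota=0$, since this holds after every truncation.

We claim that every homogeneous morphism of sequences $g\colon T\to X$ with $fg=0$ factors uniquely through $\iota$. A morphism out of $T$ is an arbitrary family of morphisms out of its terms. So we may assume that $T$ has a single term and, after reindexing, that $g$ has degree $0$. Then $\sigma_{\le n}g$ factors through $\iota_n$ for all $n$. It follows that $\sigma_{\le m}g$ lands in $L_m$, and so factors uniquely through $\lambda_m$. By uniqueness these factorizations are compatible with truncation, which proves the claim.

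\emph{Step 3: the twisting.} From $f\iota=0$ and $\partial f=fx-yf$ we get
\[
f(\partial\iota+x\iota)=-(\partial f)\iota+fx\iota=yf\iota=0 .
\]
By Step 2, $\partial\iota+x\iota=\iota\kappa$ for a unique degree $1$ endomorphism $\kappa$ of $K$. Then
\[
\iota(\partial\kappa+\kappa^2)=\partial(\iota\kappa)+x\iota\kappa=\partial(\partial\iota+x\iota)+x(\partial\iota+x\iota)=(\partial x+x^2)\iota=0 .
\]
So $(K,\kappa)$ is a twisted complex, and $\iota$ is closed by the definition of $\kappa$. Finally, if $g=\iota g'$ is closed, then $\iota\,dg'=0$ and $g'$ is closed. Hence $\iota$ is a kernel of $f$.
\end{proof}

\section{t-structures on twisted complexes}\label{sec:t}

Throughout this section, $\A$ is additive connective.

\subsection{The largest extension of the t-structure on $\Tw^-(\A)$}
Assume that $\A$ is hlc. Let $\T^{\fp}\subseteq\T$ be the full subcategory of objects all of whose cohomology modules are finitely presented. It is triangulated, closed under direct summands, and contains $\A$. It therefore contains the bounded twisted complexes, and by \eqref{eq:local} it contains $\T^-$.

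\begin{proposition}\label{prop:maximal}
Let $\A$ be hlc, and let $\cS$ be a strictly full triangulated subcategory with $\T^-\subseteq\cS\subseteq\T$.
\begin{enumerate}
\item If $\cS\subseteq\T^{\fp}$, then
\[
\cS_{\le0}=\T^w_{\le0},\qquad \cS_{\ge0}=\{X\in\cS:\cH^i(X)=0\text{ for }i<0\}
\]
is a t-structure on $\cS$. The functor $\cH^0$ identifies its heart with $\modfp(H^0(\A))$, and its cohomology functors with the $\cH^i$.
\item Give $\T^-$ the t-structure of \textup{(1)}. If some t-structure on $\cS$ makes $\T^-\hookrightarrow\cS$ t-exact, then $\cS\subseteq\T^{\fp}$ and this t-structure is the one in \textup{(1)}.
\end{enumerate}
\end{proposition}

For $\cS=\T^-$, part (1) gives the t-structure of \cite{GLV}, since the left aisles agree \cite[Proposition 3.3]{Gen}.

\begin{proof}
(1) The conditions on shifts are clear, and orthogonality is Lemma \ref{lem:orth}. Lemma \ref{lem:cells} provides the truncation triangles, which lie in $\cS$ because $Y\in\T^-$.

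These triangles show that $\cH^0(H^0_tX)\cong\cH^0(X)$, where $H^0_t$ is the cohomology functor of the t-structure. For $A\in\A$ and $M$ in the heart we have $\T(H^0_tA,M)=\cH^0(M)(A)$. This is exact in $M$, because $\cH^{\pm1}$ vanish on the heart. So the objects $H^0_tA$ are projective, and they form a full subcategory equivalent to $H^0(\A)$. Represent $M$ by a twisted complex in degrees $\le0$. The cone of $M^0\to M$ lies in $\T^w_{\le-1}$, so $H^0_t(M^0)\to M$ is an epimorphism. Thus every object of the heart has a presentation by these projectives, and $\cH^0$ is an equivalence onto $\modfp(H^0(\A))$.

(2) Let $X$ belong to the left aisle of the given t-structure. By t-exactness, $X$ is left orthogonal to $\T^-_{\ge1}$. By Lemma \ref{lem:summand} below, it is a direct summand of $\sigma_{\le0}X$, and in particular it lies in $\T^{\fp}$. Now $\T^w_{\le0}$ is an aisle in $\T^{\fp}$ by (1), so it is closed under direct summands. Thus $X\in\T^w_{\le0}$. The opposite inclusion holds by t-exactness, so the left aisle is $\T^w_{\le0}$.

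For any $X\in\cS$ we now have $\cH^0(X)\cong\cH^0(\tau_{\le0}X)$, which is finitely presented by \eqref{eq:top}. Applying this to shifts gives $\cS\subseteq\T^{\fp}$. Since a t-structure is determined by its left aisle, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:summand}
Let $\A$ be hlc, and let $X\in\T$ satisfy $\T(X,Z)=0$ for all $Z\in\T^-_{\ge1}$. Then $X\to\sigma_{\le0}X$ is a split monomorphism in $\T$.
\end{lemma}

\begin{proof}
Let $\delta^i$ be the class of $x_i^{i+1}$ in $H^0(\A)$, so that $\delta^{i+1}\delta^i=0$. We show that this complex is contractible in degrees $\ge1$, and then lift the contraction.

Fix $i\ge1$. Represent $Z=\tau_{\ge i}\sigma_{\le i}X\in\T^-$ by a twisted complex in degrees $\le i$, and the natural map by a closed morphism $q\colon\sigma_{\le i}X\to Z$. Then $\cH^i(q)$ is an isomorphism. Under \eqref{eq:top} it is induced by $q_i^i$. By hypothesis, the composite $X\to\sigma_{\le i}X\to Z$ is a coboundary $db$. Its $(i,i)$ component gives
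\[
[q_i^i]=[z_{i-1}^i][b_i^{i-1}]+[b_{i+1}^i]\delta^i\qquad\text{in }H^0(\A).
\]
Since $\cH^i(q)$ is surjective, there is $s^{i+1}\colon X^{i+1}\to X^i$ in $H^0(\A)$ such that $[q_i^i]s^{i+1}$ and $[b_{i+1}^i]$ agree in $\cH^i(Z)(X^{i+1})$. Then $[q_i^i](1-s^{i+1}\delta^i)$ vanishes in $\cH^i(Z)(X^i)$. Since $\cH^i(q)$ is injective, there is $r^i\colon X^i\to X^{i-1}$ with
\[
1_{X^i}=s^{i+1}\delta^i+\delta^{i-1}r^i .
\]
These identities, for all $i\ge1$, imply $\delta^is^{i+1}\delta^i=\delta^i=\delta^ir^{i+1}\delta^i$. Put $h^1=r^1$ and $h^{i+1}=s^{i+1}\delta^ir^{i+1}$ for $i\ge1$. Then
\[
h^{i+1}\delta^i+\delta^{i-1}h^i=1_{X^i}\qquad(i\ge1).
\]

Define a degree $-1$ endomorphism $h$ of $X$ as follows. For $i\ge1$, let $h_i^{i-1}$ represent $h^i$, and choose $h_i^i\in\A^{-1}(X^i,X^i)$ so that $(dh)_i^i=1$ holds strictly. Let all other components vanish. Then $e=\sigma_{\ge1}(dh)$ is closed and unitriangular. It is invertible, by a geometric series which is finite in each component. The inclusion $j\colon\sigma_{\ge1}X\to X$ satisfies $je=(dh)j$, so $j=0$ in $\T$. The triangle $\sigma_{\ge1}X\to X\to\sigma_{\le0}X$ gives the claim.
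\end{proof}

\subsection{The existence criterion}

\begin{theorem}\label{thm:main}
Let $\A$ be an additive connective dg-category. The following are equivalent:
\begin{enumerate}
\item $\Tw(\A)^w_{\le0}$ is the left aisle of a t-structure on $\Tw(\A)$, the \emph{projective t-structure}.
\item $\A$ is hlc, and some t-structure on $\Tw(\A)$ makes $\Tw^-(\A)\hookrightarrow\Tw(\A)$ t-exact.
\item $\cH^0(X)$ is finitely generated for every twisted complex $X$ concentrated in nonnegative degrees.
\end{enumerate}
They are implied by the following condition, and are equivalent to it if $\kk$ is a field:
\begin{enumerate}
\item[(4)] $\A$ is quasi-equivalent to a strict dg-category $\B$ whose underlying graded category is diagonally coherent.
\end{enumerate}
If \textup{(1)--(3)} hold, the projective t-structure is the only t-structure as in \textup{(2)}. Its heart is $\modfp(H^0(\A))$ and its cohomology functors are the $\cH^i$.

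Dually, $\Tw(\A)^w_{\ge0}$ is the right aisle of a t-structure, the \emph{injective t-structure}, if and only if the left $H^0(\A)$-module $H^0\Hom(X,-)$ is finitely generated for all $X$ concentrated in nonpositive degrees. Over a field, this holds if and only if $\A^\op$ satisfies \textup{(4)}.
\end{theorem}

\begin{proof}
The dual statement follows from $\Tw(\A^\op)^\op\cong\Tw(\A)$ \cite[\S2.1]{Gen}, so we treat the projective case.

\emph{(1)$\Rightarrow$(3).} The objects of $\A$ lie in the left aisle, so $\cH^0(X)\cong\cH^0(\tau_{\le0}X)$. Now use \eqref{eq:top}.

\emph{(3)$\Rightarrow$(2).} For any $X\in\T$, the map $\cH^0(\sigma_{\ge0}X)\to\cH^0(X)$ is surjective, because $\cH^0(\sigma_{\le-1}X)=0$. So Lemma \ref{lem:cells} applies to $\cS=\T$, and shows that $\A$ is hlc and $\T=\T^{\fp}$. Proposition \ref{prop:maximal}(1) gives the t-structure.

\emph{(2)$\Rightarrow$(1).} This is Proposition \ref{prop:maximal}, which also gives the assertions on uniqueness, the heart and cohomology.

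\emph{(4)$\Rightarrow$(3).} By (T3) we may assume $\A=\B$. By \eqref{eq:hom}, the differential $\Hom(-,X)^0\to\Hom(-,X)^1$ is a map
\[
\prod_{n\ge0}\B^{-n}(-,X^n)\longrightarrow\prod_{n\ge0}\B^{-n}(-,X^{n+1}).
\]
It is $\B^0$-linear, because degree $0$ morphisms of $\B$ are closed. Its source and target are finitely presented and $\B^0$ has weak kernels, so its kernel is finitely presented. The module $\cH^0(X)$ is a quotient of this kernel. Hence it is finitely generated over $\B^0$, and so over $H^0(\B)$.

\emph{(3)$\Rightarrow$(4), for $\kk$ a field.} By \S\ref{subsec:semifree} and (T3), we may assume $\A=\F^\oplus$ with $\F$ semi-free. Consider the twisted complexes which are concentrated in nonnegative degrees and are isomorphic in $\T$ to an object of $\A$. Let $\B$ be the truncation $\tau_{\le0}$ of the full dg-subcategory that they span. Then $\B$ is strict and $\A\to\B$ is a quasi-equivalence. The morphisms of $\B^0$ are the closed degree $0$ morphisms of twisted complexes.

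For any twisted complex $W$ in nonnegative degrees, put $P(W)=\cone(1_W)[-1]$. It is contractible and has terms $W^i\oplus W^{i-1}$, so it belongs to $\B$. By the formula for cones, there is a bijection
\begin{equation}\label{eq:path}
\B^0(T,P(W))\cong\Hom(T,W)^{-1},
\end{equation}
natural in $T\in\B^0$. Under it, composition with the projection $\pi\colon P(W)\to W$ is the differential, up to sign. Thus every coboundary $T\to W$ of degree $0$ factors through $\pi$.

Let $(B_n)_{n\ge1}$ be objects of $\B$. Since $B_n[1-n]$ is concentrated in degrees $\ge n-1$, the termwise sum $W=\bigoplus_{n\ge1}B_n[1-n]$ is finite in each degree. It is therefore a twisted complex in nonnegative degrees, and \eqref{eq:path} gives
\[
\prod_{n\ge1}\B^{-n}(-,B_n)\cong\Hom(-,W)^{-1}\cong\B^0(-,P(W)).
\]
So this product is even representable.

It remains to find a weak kernel of a morphism $f\colon X\to Y$ in $\B^0$. Let $\iota\colon K\to X$ be the kernel given by Proposition \ref{prop:kernels}. By (3), there are $A\in\A$ and a closed degree $0$ morphism $a\colon A\to K$ which is surjective on $\cH^0$. We claim that
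\[
\iota\circ(a,\pi)\colon A\oplus P(K)\longrightarrow X
\]
is a weak kernel of $f$. It is a morphism of $\B^0$ annihilated by $f$. Let $g\colon T\to X$ be another such morphism, and write $g=\iota g'$ with $g'$ closed. As $T$ is isomorphic in $\T$ to an object of $\A$, there is a closed $g''\colon T\to A$ such that $g'-ag''$ is a coboundary. This coboundary factors through $\pi$, which proves the claim.
\end{proof}

\subsection{Criteria in terms of cohomology}\label{subsec:cohom}
The base ring is again arbitrary. We state only the projective versions.

\begin{corollary}\label{cor:formal}
If $\Tw(\A)$ has the projective t-structure, then $H^*(\A)$ is diagonally coherent. The converse holds if $\A$ is formal, that is, quasi-equivalent to $H^*(\A)$ with zero differential.
\end{corollary}

\begin{proof}
Given $(A_n)_{n\ge1}$, let $X$ have the term $A_n$ in degree $n\ge1$, no other terms, and zero twisting. Then $\cH^0(X)=\prod_{n\ge1}H^{-n}\A(-,A_n)$. This module is finitely presented, and $H^0(\A)$ has weak kernels, by Theorem \ref{thm:main}. For the converse, take $\B=H^*(\A)$ in condition (4).
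\end{proof}

Without formality, it is enough to control the cohomology of $\A$ in very negative degrees.

\begin{proposition}\label{prop:tail}
Let $\A$ be hlc, and let $\cW\subseteq\modfp(H^0(\A))$ be a strictly full additive subcategory closed under kernels, cokernels and extensions. Assume that:
\begin{itemize}
\item for some $N\ge0$, we have $H^{-n}\A(-,A)\in\cW$ for all $n\ge N$ and all $A\in\A$;
\item countable products of modules in $\cW$ are finitely presented.
\end{itemize}
Then $\Tw(\A)$ has the projective t-structure. In particular, this is so for every hlc dg-category with $H^{-n}(\A)=0$ for $n\gg0$.
\end{proposition}

\begin{proof}
Let $X\in\Tw(\A)$, and put $X'=\sigma_{\ge N+1}X$ and $X'_n=\sigma_{\le n}X'$. We claim that $\cH^i(X'_n)\in\cW$ for all $i\le1$ and all $n$. For $n\le N$ this module is zero, and for $n=N+1$ it is $H^{i-N-1}\A(-,X^{N+1})$. For $n\ge N+2$, use induction and the exact sequence
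\[
\cH^{i-1}(X'_{n-1})\to H^{i-n}\A(-,X^n)\to\cH^i(X'_n)\to\cH^i(X'_{n-1})\to H^{i+1-n}\A(-,X^n),
\]
whose four outer terms lie in $\cW$.

Hence $\prod_n\cH^i(X'_n)$ is finitely presented for $i\le1$. The second sequence in (T2) shows that $\cH^0(X')$ and $\cH^1(X')$ are finitely presented. Since $\sigma_{\le N}X\in\T^{\fp}$, the triangle $X'\to X\to\sigma_{\le N}X$ shows that $\cH^0(X)$ is finitely presented. So Theorem \ref{thm:main}(3) holds. For the last assertion, take $\cW=0$.
\end{proof}

\begin{remark}\label{rem:HL}
Proposition \ref{prop:tail} contains \cite[Theorem 3.5]{Gen}. Hypothesis \eqref{HL} asks that, for each tower $(X_n)$ in $\Tw(\A)^w_{\le0}$, the dg-module $\tau_{\le0}\operatorname{holim}_n\tau_{\le0}\Hom(-,X_n)$ be represented, up to quasi-isomorphism, by an object $L$ of $\tau_{\le0}\Tw(\A)^w_{\le0}$. Apply it to the tower of projections between the objects $X_n=A_0\oplus\dots\oplus A_n$ of $\A$. We find that $\prod_nH^0\A(-,A_n)\cong\cH^0(L)$, which is finitely presented by \eqref{eq:top}. As products are exact, all countable products of finitely presented modules are then finitely presented. So we may take $\cW=\modfp(H^0(\A))$.
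\end{remark}

\begin{corollary}\label{cor:small}
Assume that each endomorphism ring in $H^0(\A)$ is right noetherian or has cardinality less than $2^{\aleph_0}$. Then $\Tw(\A)$ has the projective t-structure if and only if $\A$ is hlc and $H^{-n}(\A)=0$ for $n\gg0$. On the other hand, \eqref{HL} holds only if $H^0(\A)=0$.
\end{corollary}

\begin{proof}
We first show that a product of infinitely many nonzero modules $M_n$ is never finitely generated. Suppose that it is a quotient of $H^0\A(-,B)$. Then so is each $M_n$, whence $M_n(B)\ne0$. Thus $\prod_nM_n(B)$ is a cyclic module over $H^0\A(B,B)$ which is not noetherian and has at least $2^{\aleph_0}$ elements. This contradicts the assumption.

If $H^{-n}(\A)\ne0$ for infinitely many $n$, it follows that $H^*(\A)$ is not diagonally coherent. The equivalence now follows from Corollary \ref{cor:formal} and Proposition \ref{prop:tail}. The last assertion follows from Remark \ref{rem:HL}.
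\end{proof}

\begin{example}
Let $R$ be a dg-algebra with cohomology in nonpositive degrees, such that $H^0(R)$ is right noetherian and each $H^{-n}(R)$ is a finitely generated right $H^0(R)$-module. Let $\A$ be the full dg-subcategory of the derived dg-category of $R$ on the direct summands of the $R^m$, $m\ge0$. Then $H^0(\A)$ is the category of finitely generated projective $H^0(R)$-modules, and $\A$ is a dg-category of derived projectives. By Corollary \ref{cor:small}, $\Tw(\A)$ has the projective t-structure exactly when $H^*(R)$ is bounded.

For instance, let $\kk$ be a field and $R=\kk[u]$ with $u$ in degree $-2$. Then no t-structure on $\Tw(\A)$ extends the one on $\Tw^-(\A)$.
\end{example}

\begin{example}
Let $\kk$ be a countable field and $\alpha$ an infinite cardinal. Let $\A_\alpha$ have as objects the vector spaces of dimension $\le\alpha$, with morphisms $\Hom_\kk(V,W)\otimes\kk[u]$ and zero differential, where $u$ has degree $-2$. The modules to be tested in Corollary \ref{cor:formal} are $\Hom_\kk(-,\prod_nV_{2n})$. Such a module is representable if $\dim\prod_nV_{2n}\le\alpha$, and is not finitely generated otherwise. The largest dimension which occurs is $\alpha^{\aleph_0}$. So $\Tw(\A_\alpha)$ has the projective t-structure if and only if $\alpha^{\aleph_0}=\alpha$. For $\alpha=\aleph_1$, this is the continuum hypothesis.
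\end{example}

\appendix
\section{Cohomology does not detect the projective t-structure}\label{app}

We show that formality cannot be removed from Corollary \ref{cor:formal}. The idea is that the cohomology of a twisted complex can compute the intersection of a descending chain of modules, while $H^*(\A)$ records only the successive quotients.

\begin{theorem}\label{thm:counter}
Over any field $\kk$ there are dg-categories of derived projectives $\A$ and $\A'$, with $H^*(\A)\cong H^*(\A')$ as graded categories, such that $\Tw(\A')$ has the projective t-structure and $\Tw(\A)$ does not.
\end{theorem}

\begin{proof}
We construct a strict $\A$ which fails Theorem \ref{thm:main}(3), although $H^*(\A)$ is diagonally coherent and $H^0(\A)$ is idempotent complete. By Corollary \ref{cor:formal}, we can then take $\A'=H^*(\A)$.

\emph{Step 1: a category of projectives.} Consider representations of the ordered set $\Lambda=\{1<2<\dots<\infty\}$, that is, functors from $\Lambda$ to vector spaces. We write $\Hom_\Lambda$ for their morphisms. Let $P_\lambda$ be the projective representation with value $\kk$ at all $\mu\ge\lambda$ and $0$ elsewhere, so that $\Hom_\Lambda(P_\lambda,V)=V(\lambda)$. For finite $n$ put $S_n=P_n/P_{n+1}$. Let $\cP$ be the category of sums $\bigoplus_{\lambda\in\Lambda}P_\lambda^{a_\lambda}$ with every $a_\lambda$ finite.

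Since $\Lambda$ is well-ordered, every nonzero subrepresentation of $P_\lambda$ is some $P_\mu$. By Kaplansky's argument \cite[Theorem I.5.3]{CE}, every subrepresentation of a direct sum of $P_\lambda$'s is again such a sum. Hence the kernel of a morphism in $\cP$ is such a sum, and is a direct summand of the source. The multiplicity of $P_\mu$ in such a sum $V$ is the dimension of $V(\mu)/\sum_{\lambda<\mu}\operatorname{im}V(\lambda)$, so the kernel has finite multiplicities. Thus $\cP$ has kernels, and in particular it is idempotent complete.

Let $Z_1=\bigoplus_{n<\infty}P_n$. For $j\in\Lambda$, let $Z_j\subseteq Z_1$ agree with $Z_1$ at all $\mu\ge j$ and vanish elsewhere. For finite $j$ we have
\[
Z_j\cong P_j^{\,j}\oplus\bigoplus_{j<n<\infty}P_n\in\cP,\qquad Z_j/Z_{j+1}\cong S_j^{\,j}.
\]
The intersection $Z_\infty=\bigcap_{j<\infty}Z_j$ vanishes at the finite elements of $\Lambda$ and is infinite-dimensional at $\infty$.

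\emph{Step 2: the dg-category.} For $1\le j<\infty$, let $N_j$ be the complex $Z_{j+1}\hookrightarrow Z_j$ in degrees $-j-1$ and $-j$. Let $\epsilon_j\colon N_j\to N_{j+1}$ be the chain map given by the identity of $Z_{j+1}$ in degree $-j-1$. Then $\epsilon_{j+1}\epsilon_j=0$.

We define a non-full dg-subcategory $\mathbf C$ of complexes of representations. Its objects are the $N_j$ and the objects of $\cP$, placed in degree $0$. Out of an object of $\cP$ we keep all morphisms. Out of $N_j$ we keep only the scalar multiples of $1_{N_j}$ and $\epsilon_j$, and the zero morphisms. Put $\A=\mathbf C^\oplus$. This dg-category is strict.

\emph{Step 3: its cohomology.} We have $H^0(\A)\simeq\cP\times\cQ$, where $\cQ$ consists of the finite sums of the $N_j$. Representable $\cQ$-modules have finite length, so $\cQ$ has weak kernels. Each $N_j$ has endomorphism ring $\kk$, so $\cQ$ is a Krull--Schmidt category. Hence $H^0(\A)$ is idempotent complete and has weak kernels.

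Let $(A_n)_{n\ge1}$ be objects of $\A$, and let $c_n$ be $n$ times the multiplicity of $N_n$ in $A_n$. The module $H^{-n}\A(-,A_n)$ vanishes on $\cQ$ and equals $\Hom_\Lambda(-,S_n^{c_n})$ on $\cP$. The product of these modules therefore vanishes on $\cQ$ and equals $\Hom_\Lambda(-,S)$ on $\cP$, where
\[
S=\prod_nS_n^{c_n}=\bigoplus_nS_n^{c_n}=\coker\Bigl(\bigoplus_nP_{n+1}^{c_n}\to\bigoplus_nP_n^{c_n}\Bigr).
\]
Both sums on the right lie in $\cP$, and the objects of $\cP$ are projective. So the product is finitely presented, and $H^*(\A)$ is diagonally coherent.

\emph{Step 4: a twisted complex with no truncation.} Let $X^0=Z_1$ and $X^{j+1}=N_j$ for $j\ge1$, all other terms being zero. Let $x_0^2\in\A^{-1}(Z_1,N_1)$ be the identity of $Z_1$, let $x_{j+1}^{j+2}=\epsilon_j$, and let all other components vanish. Then $\partial x=0$ and $x^2=0$, so $X$ is a twisted complex.

Let $P\in\cP$. By \eqref{eq:hom}, $\Hom(P,X)^{-1}=0$, and a degree $0$ morphism $P\to X$ is a family $(z_j\colon P\to Z_j)_{j\ge1}$. It is closed if and only if $z_j=(-1)^jz_{j+1}$, as maps to $Z_j$, for all $j$. Hence
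\[
\cH^0(X)|_\cP\cong\Hom_\Lambda(-,Z_\infty).
\]
If $\cH^0(X)$ were finitely generated, some morphism $P\to Z_\infty$ with $P\in\cP$ would be surjective at $\infty$. But such a morphism vanishes on every summand $P_n$ with $n$ finite, and $P$ has only finitely many summands $P_\infty$. Its image is thus finite-dimensional, a contradiction.
\end{proof}

\begin{remark}
The last argument also shows that a countably infinite product of copies of $\cP(-,P_\infty)$ is not finitely generated. So $\Tw(\A')$ has the projective t-structure, although $\A'$ has unbounded cohomology and does not satisfy \eqref{HL}.
\end{remark}

\end{document}
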